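\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,stmaryrd}
\usepackage{geometry}
\usepackage[bookmarksnumbered=true]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tI}{\widetilde I^{\mathrm{eff}}}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of 3d mirror symmetry for toric stacks]
{A short proof of 3d mirror symmetry for toric stacks with level structure}
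\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruan, Wen and Zhou proved that the modified $K$-theoretic $I$-functions with
effective level of two Gale dual toric stacks agree, once K\"ahler and
equivariant parameters are exchanged and $q$ is inverted. They deduce this from
two systems of $q$-difference equations and a comparison of initial conditions.
We give a direct proof. Euler's expansion of $1/(y;q)_\infty$ turns the
contribution of each fixed point into a double series, on which the mirror map
just interchanges the two summation indices. The difference equations and the
uniqueness of their solution then follow from a single two-term recursion.
\end{abstract}

\maketitle
\setlength{\parskip}{1ex}
\tableofcontents

\section{Introduction}

Quantum $K$-theory is the enumerative side of supersymmetric gauge theory in
three dimensions, so dualities of such theories predict identities between
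$q$-hypergeometric series. For $\cN=4$ theories the predictions concern
holomorphic symplectic varieties; see \cite{AO}, and \cite{SZ} for the
hypertoric case. For abelian $\cN=2$ theories, Dorey--Tong \cite{DT} and
Aganagic--Hori--Karch--Tong \cite{AHKT} proposed a duality between toric
targets. Ruan--Wen--Zhou \cite{RWZ} established it for $I$-functions, using the
level structures of \cite{RZW}. This article gives a simpler proof of their
theorem.

The toric data consist of an exact sequence
\begin{equation}\label{exact}
0\longrightarrow \bZ^k \xrightarrow{\ \iota\ } \bZ^n
\xrightarrow{\ \beta\ } \bZ^{n-k}\longrightarrow 0,
\end{equation}
where, as in \cite{RWZ}, every maximal minor of $\iota$ is $0$ or $\pm1$. The
charge matrices $\iota$ and $\iota^!:=\beta^T$ define the mirror pair
\[
\fX=[\bC^n/(\bC^*)^k],\qquad \fX^!=[\bC^n/(\bC^*)^{n-k}].
\]
The modified $I$-function with effective level $\tI(\fX)$ depends on $q$, on
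K\"ahler parameters $z_1,\dots,z_n$, and on equivariant parameters
$a_1,\dots,a_n$. It is a sum of contributions $\tI(\bp)$ from the torus fixed
points (Definition \ref{def-I}). Each fixed point determines an integer matrix
$C$, a $k$-tuple $x$ of monomials in $z$, an $(n-k)$-tuple $y$ of monomials in
$a$, and an exponential prefactor $E_\bp$. Our proof rests on the following
formula.

\begin{Lemma}[Lemma \ref{key}]
In multi-index notation,
\[
\tI(\bp)=E_\bp\sum_{d\ge0}\sum_{m\ge0}
q^{-m^TCd}\,\frac{x^d}{(q^{-1};q^{-1})_d}\,\frac{y^m}{(q;q)_m}.
\]
\end{Lemma}

Passing to the mirror replaces $(C,x,y,q)$ by $(-C^T,y,x,q^{-1})$, which leaves
the double series unchanged. This gives the identity \eqref{intro-identity}
below.

\begin{Theorem}[Theorem \ref{main}; {\cite[Theorem 4.5]{RWZ}}]
Let $(\fX,\fX^!)$ be as above.
\begin{enumerate}[1)]
\item $\tI(\fX)$ solves the $q$-difference system \eqref{kahler} in $z$ and the
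system \eqref{equiv} in $a$. It is the only solution with the asymptotic form
\eqref{asymptotic}.
\item The substitution $\tau:(z^!,a^!,q)\mapsto(a,z,q^{-1})$ carries the two
systems of $\fX^!$ to those of $\fX$, in the opposite order, and
\begin{equation}\label{intro-identity}
\tI(\fX)=\tau\Big(e^{\sum_{i=1}^n\frac{\ln z^!_i\ln a^!_i}{\ln q}}\,
\tI(\fX^!)\Big).
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{misprints}
In the printed statement of \cite[Theorem 4.5]{RWZ} the exponential stands
outside $\tau$, which changes the sign of its exponent. This is a misprint: the
proof there ends with \eqref{intro-identity}. We also normalize $\tI$ as in
that proof, with factors $(U_i|_\bp;q)_\infty$ where
\cite[Definition 1.2]{RWZ} has $(qU_i|_\bp;q)_\infty$. Section \ref{PN} shows
that both readings are forced.
\end{Remark}

The only earlier proof of the general theorem that we know is the original one.
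It computes how $\tI(\bp)$ changes under a $q$-shift of each $a_i$, obtains
three-term relations mixing the shifts in $a$ and $z$, and derives both systems
from them. It then evaluates a limit of the mirror $I$-function and concludes
by uniqueness. Here the shift computation, the three-term relations and the
limit are all unnecessary. The identity \eqref{intro-identity} is proved first,
with no difference equation, and it reduces the system in $a$ to the system
in $z$.

Expanding an infinite product inside a sum and reversing the order of summation
is Heine's method; see Bhatnagar \cite{Bha}, who uses it to relate multiple
series of different dimensions. Koornwinder--Swarttouw
\cite[Proposition 2.1]{KS} read off the symmetry of the Hahn--Exton $q$-Bessel
function from a double series, and the same kind of expansion puts vortex
partition functions into ``quiver form'' \cite{PS}, \cite[Section 3.2]{Che}.
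Closest to our argument is \cite[Section 4.1]{RWZ}, where $\bP^N$ is treated by
two applications of the $q$-binomial formula. The series of Lemma \ref{key} for
$\bP^N$ occurs midway through that calculation. Our observation is that this
series is available at every fixed point for every charge matrix, and that Gale
duality acts on it by transposition. The recursion we use for part 1) is the
usual one for toric $q$-hypergeometric series (cf.\ \cite{Giv}), and the
induction giving uniqueness is that of \cite[Lemmas 4.7 and 4.8]{RWZ}. All of
these steps are proved below.

Section \ref{sec-2} collects the linear algebra of fixed points. Section
\ref{sec-3} recalls the modified $I$-function and proves the double series
formula. Section \ref{sec-4} states the theorem in full, illustrates it for
projective spaces, and proves it.

\section{Toric stacks and their fixed points}\label{sec-2}

\subsection{Fixed points and Gale duality}

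Transposing \eqref{exact} gives an exact sequence with maps $\iota^!=\beta^T$
and $\beta^!=\iota^T$. Objects attached to it carry a superscript $!$. For
$S\subset\{1,\dots,n\}$, let $\iota_S$ be the submatrix of $\iota$ with rows
in $S$.

\begin{Definition}
A \emph{fixed point} of $\sT=(\bC^*)^n$ in $\fX$ is a $k$-element subset
$\bp\subset\{1,\dots,n\}$ with $\det\iota_\bp\ne0$. We write $\bp\in\fX^\sT$,
denote the complement of $\bp$ by $\bp^!$, and put
\[
C=(C_{ij})_{i\notin\bp,\,j\in\bp}:=\iota_{\bp^!}\,\iota_\bp^{-1}.
\]
\end{Definition}

Since $\det\iota_\bp=\pm1$, Cramer's rule shows that each $C_{ij}$ is, up to
sign, a maximal minor of $\iota$. Thus $C_{ij}\in\{0,\pm1\}$. In the splitting
$\bZ^n=\bZ^{\bp}\oplus\bZ^{\bp^!}$ we have
\begin{equation}\label{graph}
\ker\beta=\im\iota=\{(d,Cd)\mid d\in\bZ^\bp\}.
\end{equation}

\begin{Lemma}\label{gale}
The maximal minors of $\iota^!$ are $0$ or $\pm1$, and $\bp\mapsto\bp^!$ is a
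bijection from the fixed points of $\fX$ to those of $\fX^!$. The matrix
attached to $\bp^!$ is $C^!=-C^T$.
\end{Lemma}

\begin{proof}
The lattice $\im\iota^!=\ker\iota^T$ is the orthogonal complement of
\eqref{graph}, namely $\{(-C^Tm,m)\mid m\in\bZ^{\bp^!}\}$. It projects
isomorphically to $\bZ^{\bp^!}$, so $\det\iota^!_{\bp^!}=\pm1$ and $C^!=-C^T$.
The same argument over $\bQ$, starting from $\iota^!$, shows that the
complement of any fixed point of $\fX^!$ is a fixed point of $\fX$.
\end{proof}

\subsection{K\"ahler and equivariant parameters}

At a fixed point $\bp$ we use the monomials
\begin{equation}\label{xy}
x_j:=z_j\prod_{i\notin\bp}z_i^{C_{ij}}\quad(j\in\bp),\qquad
y_i:=a_i\prod_{j\in\bp}a_j^{-C_{ij}}\quad(i\notin\bp).
\end{equation}
The \emph{effective degrees} at $\bp$ are
\[
\Eff(\bp):=\{D\in\ker\beta\mid D_j\ge0\text{ for all }j\in\bp\}.
\]
By \eqref{graph} these are the vectors $D=(d,Cd)$ with $d\ge0$, and
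$z^D=x^d$.

The tautological line bundles are $U_i=a_i\prod_{b=1}^ks_b^{\iota_{ib}}$, where
$s_b$ are the coordinates of $(\bC^*)^k$. One restricts them to $\bp$ by
solving the equations $U_j=1$, $j\in\bp$, for $s$. The definition of $C$ gives
$U_i/a_i=\prod_{j\in\bp}(U_j/a_j)^{C_{ij}}$ for $i\notin\bp$, so
\[
U_j|_\bp=1\quad(j\in\bp),\qquad U_i|_\bp=y_i\quad(i\notin\bp).
\]
We also need the exponentials
\[
E:=e^{\sum_{i=1}^n\frac{\ln z_i\ln a_i}{\ln q}},\qquad
E_\bp:=e^{-\sum_{i\notin\bp}\frac{\ln z_i\ln y_i}{\ln q}}.
\]

As in \cite{RWZ}, all series are formal. Substitutions such as
$z_i\mapsto qz_i$ or $q\mapsto q^{-1}$ act term by term on series with
coefficients in $\bC(q)$. They act on the exponentials through the rule
$\ln(uv)=\ln u+\ln v$; in particular $\ln q^{-1}=-\ln q$. Sums over fixed
points are direct sums, whose components are distinguished by their
exponentials.

\section{The modified \texorpdfstring{$I$}{I}-function as a double series}
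\label{sec-3}

\subsection{Effective level and the explicit formula}

Write $(u;q)_l=\prod_{s=0}^{l-1}(1-q^su)$ for $l\ge0$. For $l\in\bZ$, define
rational functions $g_l(u)$ by
\begin{equation}\label{g}
g_0(u)=1,\qquad (1-q^{-l}u)\,g_l(u)=g_{l-1}(u).
\end{equation}
Explicitly, $g_l(u)=1/(q^{-1}u;q^{-1})_l$ for $l\ge0$ and $g_l(u)=(u;q)_{-l}$
for $l<0$; the latter is the usual meaning of $1/(q^{-1}u;q^{-1})_l$ for
negative $l$. Every $g_l$ is regular at $u=1$, and $g_l(1)=0$ for $l<0$.

Following \cite[Example 4.4]{RWZ}, the symbol $1/(u;q)_\infty$ stands for
Euler's series
\begin{equation}\label{euler}
\phi(u):=\sum_{m\ge0}\frac{u^m}{(q;q)_m}\ \in\ \bC(q)\llbracket u\rrbracket .
\end{equation}

\begin{Definition}[{\cite[Section 4.2]{RWZ}}]\label{def-I}
Put $\Gamma_\bp:=\prod_{i\notin\bp}\phi(y_i)$. The \emph{modified $I$-function
with effective level} is $\tI(\fX):=\sum_{\bp\in\fX^\sT}\tI(\bp)$, where
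\begin{equation}\label{I}
\tI(\bp):=E_\bp\,\Gamma_\bp\sum_{D\in\Eff(\bp)}z^D\prod_{i=1}^n
g_{D_i}(U_i|_\bp)\quad\in\quad E_\bp\cdot\bC(q)\llbracket x,y\rrbracket .
\end{equation}
\end{Definition}

\begin{Remark}
We recall how \eqref{I} comes from quasimaps, although only the formula is used
below. In each degree $D\in\Eff(\bp)$ there is one torus-fixed quasimap sending
$\infty\in\bP^1$ to $\bp$. Its virtual tangent space is
$\sum_{i\notin\bp}y_i+W$, where
\[
W=\sum_{i=1}^nU_i|_\bp\,\big(H^\bullet(\bP^1,\cO(D_i))-1\big)
=\sum_{i=1}^nU_i|_\bp\,\frac{q^{-1}-q^{-D_i-1}}{1-q^{-1}}.
\]
The effective level inserts $(\det W)^{-1}$, so a weight $w$ of $W$ contributes
$w^{-1}/(1-w^{-1})=-1/(1-w)$ to the localization formula. Altogether $W$
contributes $\prod_i(-1)^{D_i}g_{D_i}(U_i|_\bp)$, and in \eqref{I} the sign has
been absorbed into the K\"ahler parameters. The modification replaces the
remaining factor $\prod_{i\notin\bp}(1-y_i^{-1})^{-1}$ by $E_\bp\Gamma_\bp$.
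\end{Remark}

\subsection{The double series}

For a vector $m$ of nonnegative integers, put $(q;q)_m=\prod_i(q;q)_{m_i}$.

\begin{Lemma}\label{key}
We have $\tI(\bp)=E_\bp\,F_C(x,y;q)$, where
\[
F_C(x,y;q):=\sum_{d\in\bZ_{\ge0}^{\bp}}\ \sum_{m\in\bZ_{\ge0}^{\bp^!}}
q^{-m^TCd}\,\frac{x^d}{(q^{-1};q^{-1})_d}\,\frac{y^m}{(q;q)_m}.
\]
\end{Lemma}

\begin{proof}
Comparing coefficients in \eqref{euler} gives $(1-u)\phi(u)=\phi(qu)$. Hence
$\phi(q^{-l}u)/\phi(u)$ satisfies \eqref{g}, that is,
$\phi(u)g_l(u)=\phi(q^{-l}u)$ for all $l\in\bZ$. With $D=(d,Cd)$, formula
\eqref{I} becomes
\[
\tI(\bp)=E_\bp\sum_{d\ge0}\frac{x^d}{(q^{-1};q^{-1})_d}
\prod_{i\notin\bp}\phi\big(q^{-(Cd)_i}y_i\big).
\]
Now expand each $\phi$ by \eqref{euler}.
\end{proof}

\section{3d \texorpdfstring{$\cN=2$}{N=2} mirror symmetry}\label{sec-4}

\begin{Definition}
The \emph{mirror map} $\tau$ is the substitution
$z_i^!\mapsto a_i$, $a_i^!\mapsto z_i$, $q\mapsto q^{-1}$.
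\end{Definition}

Note that $\tau(E^!)=E^{-1}$. For a variable $t$, let $q^{\pm t\partial_t}$ be
the substitution $t\mapsto q^{\pm1}t$. Given $\mu\in\{0,\pm1\}^n$, put
$S_\pm=\{i\mid\mu_i=\pm1\}$ and
\begin{align*}
\cD^z_\mu&:=\prod_{i\in S_+}z_i^{-1}\big(1-q^{-z_i\partial_{z_i}}\big)
-\prod_{i\in S_-}z_i^{-1}\big(1-q^{-z_i\partial_{z_i}}\big),\\
\cD^a_\mu&:=\prod_{i\in S_+}a_i^{-1}\big(1-q^{a_i\partial_{a_i}}\big)
-\prod_{i\in S_-}a_i^{-1}\big(1-q^{a_i\partial_{a_i}}\big).
\end{align*}

\begin{Theorem}\label{main}
Let $\fX$ and $\fX^!$ be the toric stacks attached to \eqref{exact} and to its
transpose.
\begin{enumerate}[1)]
\item The function $f=\tI(\fX)$ satisfies the K\"ahler system
\begin{equation}\label{kahler}
\cD^z_\mu f=0\qquad\text{for all }\mu\in\ker\beta\cap\{0,\pm1\}^n,
\end{equation}
and the equivariant system
\begin{equation}\label{equiv}
\cD^a_\mu(Ef)=0\qquad\text{for all }\mu\in\ker\iota^T\cap\{0,\pm1\}^n.
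\end{equation}
It is the only solution of \eqref{kahler} of the form
\begin{equation}\label{asymptotic}
f=\sum_{\bp\in\fX^\sT}E_\bp\,\Gamma_\bp\sum_{D\in\Eff(\bp)}c_{\bp,D}\,z^D,
\qquad c_{\bp,D}\in\bC(q,a_1,\dots,a_n),\quad c_{\bp,0}=1.
\end{equation}

\item Under the correspondence $f=\tau(E^!f^!)$, the K\"ahler system of $\fX^!$
for $f^!$ becomes the equivariant system of $\fX$ for $f$, and the equivariant
system of $\fX^!$ becomes the K\"ahler system of $\fX$. Moreover,
\begin{equation}\label{identity}
\tI(\fX)=\tau\big(E^!\,\tI(\fX^!)\big)=E^{-1}\,\tau\big(\tI(\fX^!)\big).
\end{equation}
\end{enumerate}
All assertions hold for each fixed point separately, with $\bp$ corresponding
to $\bp^!$.
\end{Theorem}

\subsection{Special case: \texorpdfstring{$\bP^N$}{projective space}}\label{PN}

Let $n=N+1$, $\iota=(1,\dots,1)^T$ and $\bp=\{j\}$. Then $C$ is a column of
ones, and Lemma \ref{key} reads
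\[
\tI(\bp)=E_\bp\sum_{d\ge0}\sum_{m\ge0}
\frac{(z_1\cdots z_{N+1})^d}{(q^{-1};q^{-1})_d}
\prod_{i\ne j}\frac{q^{-dm_i}(a_i/a_j)^{m_i}}{(q;q)_{m_i}}.
\]
On $\bP^N$, the index $d$ is the degree of a quasimap and $m$ is the exponent
of the equivariant parameters. On the mirror their roles are reversed.

The case $N=0$ settles the two points of Remark \ref{misprints}. Here
$\fX=[\bC/\bC^*]$, $\fX^!=\bC$, and
\[
\tI(\fX)=\sum_{d\ge0}\frac{z^d}{(q^{-1};q^{-1})_d},\qquad
\tI(\fX^!)=(E^!)^{-1}\phi(a^!).
\]
So $\tau(\tI(\fX^!))=E\,\tI(\fX)$, and $E^{-1}$ cannot be replaced by $E$ in
\eqref{identity}. Using $\phi(qa^!)$ instead of $\phi(a^!)$ would rescale $z$
by $q^{-1}$ on the right side of \eqref{identity} only.

\subsection{Proof of the main theorem}

We prove part 2) first, since it halves the work in part 1).

\begin{proof}[Proof of Theorem \ref{main} 2)]
Fix $\bp$. Since $C^!=-C^T$, the definitions \eqref{xy} give $\tau(x^!)=y$ and
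$\tau(y^!)=x$. They also give
\[
\sum_{j\in\bp}\ln a_j\ln x_j+\sum_{i\notin\bp}\ln z_i\ln y_i
=\sum_{i=1}^n\ln z_i\ln a_i,
\]
because the terms $C_{ij}\ln z_i\ln a_j$ cancel. Therefore
$\tau(E_{\bp^!})=e^{\sum_{j\in\bp}\ln a_j\ln x_j/\ln q}=E\,E_\bp$. By Lemma
\ref{key}, applied to $\bp^!$ and to $\bp$,
\begin{equation}\label{pointwise}
\tau\big(\tI(\bp^!)\big)=E\,E_\bp\,F_{-C^T}(y,x;q^{-1})
=E\,E_\bp\,F_C(x,y;q)=E\,\tI(\bp).
\end{equation}
The middle equality just exchanges the names of $d$ and $m$. Summing over $\bp$
proves \eqref{identity}.

As $\tau$ inverts $q$, it turns $q^{-z^!_i\partial_{z^!_i}}$ into
$q^{a_i\partial_{a_i}}$, and $q^{a^!_i\partial_{a^!_i}}$ into
$q^{-z_i\partial_{z_i}}$. If $f=\tau(E^!f^!)$, then $\tau(f^!)=Ef$, and so
\[
\tau\big(\cD^{z^!}_\mu f^!\big)=\cD^a_\mu(Ef),\qquad
\tau\big(\cD^{a^!}_\mu(E^!f^!)\big)=\cD^z_\mu f.
\]
The ranges of $\mu$ also match, since $\beta^!=\iota^T$ and
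$(\iota^!)^T=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} 1)]
Fix $\bp$ and write $U_i$ for $U_i|_\bp$. For every $i$ we have
$q^{-z_i\partial_{z_i}}E_\bp=U_iE_\bp$, and hence
\[
z_i^{-1}\big(1-q^{-z_i\partial_{z_i}}\big)\big(E_\bp z^D\big)
=(1-q^{-D_i}U_i)\,E_\bp z^D z_i^{-1}.
\]
Let $f=E_\bp\Gamma_\bp\sum_{D\in\ker\beta}c_Dz^D$, with $c_D=0$ outside
$\Eff(\bp)$. The factor $\Gamma_\bp$ is nonzero and independent of $z$. Taking
the coefficient of $z^D\prod_{i\in S_+}z_i^{-1}$, we find that an equation
$\cD^z_\mu f=0$ of \eqref{kahler} is equivalent to
\begin{equation}\label{recursion}
c_D\prod_{i\in S_+}(1-q^{-D_i}U_i)
=c_{D-\mu}\prod_{i\in S_-}(1-q^{-D_i-1}U_i)
\qquad\text{for all }D\in\ker\beta.
\end{equation}

\emph{The two systems.} For $f=\tI(\bp)$ we have $c_D=\prod_ig_{D_i}(U_i)$ on
all of $\ker\beta$, because $g_l(1)=0$ for $l<0$. By \eqref{g}, both sides of
\eqref{recursion} equal
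\[
\prod_{i\in S_+}g_{D_i-1}(U_i)\prod_{i\notin S_+}g_{D_i}(U_i).
\]
This proves \eqref{kahler}. It applies equally to $\fX^!$, and then part 2)
gives \eqref{equiv}.

\emph{Uniqueness.} Let $0\ne D\in\Eff(\bp)$ and choose $j\in\bp$ with $D_j>0$.
Take $\mu=(e_j,Ce_j)\in\ker\beta\cap\{0,\pm1\}^n$, where $e_j\in\bZ^\bp$ is the
basis vector. The product on the left of \eqref{recursion} consists of
$1-q^{-D_j}$ and factors $1-q^{-D_i}y_i$ with $i\notin\bp$, all of them
nonzero. Thus $c_D$ is determined by $c_{D-\mu}$. Since $D-\mu\in\Eff(\bp)$,
induction on $\sum_{j\in\bp}D_j$ shows that $c_0$ determines every $c_D$.
\end{proof}

\begin{Remark}
The proof of \eqref{pointwise} uses only that $\det\iota_\bp=\pm1$, and nothing
about the other minors. That identity therefore holds at any such fixed point
of an arbitrary exact sequence \eqref{exact}.
\end{Remark}

\end{document}
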